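\documentclass[reqno, 12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\HH{\mathbb{H}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cM{\mathcal{M}}
\def\bmu{{\boldsymbol{\mu}}}
\def\bnu{{\boldsymbol{\nu}}}
\def\ba{\mathbf{a}}
\def\RHM{\mathsf{RHM}}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Hypermaps and character varieties]{A linear recursion for hypermaps and for the Euler characteristics of character varieties}
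\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider hypermaps with prescribed degrees of all vertices, hyperedges, and faces. We prove that on the sphere and on the projective plane their numbers are computed by a linear recursion driven by the Weyl group of a star-shaped Dynkin diagram. The unknowns of the recursion are topological invariants of the generic character varieties of the punctured sphere. In particular, it determines the Euler characteristics of all these varieties from the case of rank one. For diagrams of finite and affine type we obtain closed formulas. They enumerate the triangulations of non-negative curvature of both surfaces with any given vertex degrees, including the duals of fullerenes.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

A hypermap has cells of three kinds, and their degrees form three partitions, called its passport. We consider the problem of enumerating hypermaps with an arbitrary passport. On the sphere this is the problem of counting Belyi functions with given ramification over $0$, $1$, and $\infty$. We also allow any number $k\geq 3$ of partitions.

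Carlet, van de Leur, Posthuma, and Shadrin showed in~\cite{CLPS} that certain numbers of rooted hypermaps are descendant invariants of a Hurwitz Dubrovin--Frobenius manifold, and derived Hirota equations for its total descendant potential. These equations were extended to all genus zero Hurwitz spaces in~\cite{CLS}. This approach, like others based on hypergeometric tau functions, controls two of the three partitions, and sees the third one only through its length. The full problem contains the model of dually weighted graphs of~\cite{DFI,KSW}. For it one has character formulas~\cite{GJ2,BD} and the differential equations of~\cite{BD2}, which concern disconnected objects of all genera at once. In genus zero one also has the quadratic WDVV equations of orbifold lines~\cite{Rossi,IST}.

We prove in this paper that the connected numbers on the sphere and on the projective plane are governed by a \emph{linear} recursion. Its unknowns come from a different subject. Let $\cM_\gamma$ be the character variety of a sphere with $k$ punctures, with generic semi-simple local monodromies whose eigenvalues have multiplicities $\gamma$. We form the series
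\begin{equation*}
F_0=\sum_\gamma \chi(\cM_\gamma)\Li_3(x^\gamma)
\end{equation*}
and expand it in elementary symmetric functions, so that its coefficients are labelled by passports. We show that the coefficients of genus zero count planar hypermaps, and that the coefficients of positive genus vanish. We call this vanishing the gap. On the other hand, Katz's middle convolution~\cite{Katz} lowers the rank of $\gamma$ without changing $\cM_\gamma$, until $\gamma$ reaches the fundamental chamber of a Weyl group. The main observation is that these two facts are complementary: the gap supplies one equation for every $\gamma$ at which Katz's algorithm stops, and the resulting system is triangular. The same holds for the projective plane, with the dilogarithm and a first moment of the Betti numbers.

The recursion is also a result about character varieties. Hausel, Letellier, and Rodriguez-Villegas~\cite{HLRV} evaluated the Euler characteristics for base curves of positive genus. For the sphere their formula gives $\chi(\cM_\gamma)$ only as a singular limit of a plethystic logarithm. Here these numbers are determined by the transition matrix from monomial to elementary symmetric functions alone.

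If the Weyl group is finite or affine, only real roots contribute to the hypermap numbers, and we get closed formulas. The affine type $E_8$ corresponds to Thurston's triangulations of non-negative curvature~\cite{Thurston}. For the sphere, Engel and Smillie~\cite{ES} proved the modularity of generating series of such triangulations, and with Goedgebeur~\cite{EGS} they used it to count oriented fullerenes. We obtain a single divisor sum that is valid for all distributions of degrees and for both surfaces.

The degeneration from Macdonald to Jack functions behind the gap is standard. A Macdonald deformation of the hypermap series is studied in~\cite{BDD}, and the relation of that series to Hilbert schemes in~\cite{Mozgovoy}. The appearance of Hurwitz numbers as leading terms has a precedent in the Gromov--Witten theory of local curves~\cite{BP}, and the series of~\cite{HLRV} is interpreted in terms of local curves in~\cite{CDDP}. To our knowledge the recursion and the closed formulas are new. The recursion does not extend as it stands to the torus and the Klein bottle, see Remark~\ref{rem:higher}.

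\subsection*{Organization of the paper}
We assume familiarity with symmetric functions, for which we follow~\cite{Mac}. The results on character varieties that we use without proof are collected in Theorem~\ref{thm:input}.

In Section~\ref{sec:hypermaps} we define the hypermap numbers and their partition function. In Section~\ref{sec:charvar} we introduce the root lattice and the character varieties, and prove the form of middle convolution that we need.

In Section~\ref{sec:gap} we identify the hypermap numbers of all genera as leading terms of the series of~\cite{HLRV} and deduce the gap, see Theorems~\ref{thm:leading} and~\ref{thm:gap}.

In Section~\ref{sec:recursion} we prove the main result, Theorem~\ref{thm:main}, and work out its first steps.

In Section~\ref{sec:curvature} we derive the closed formulas, see Theorem~\ref{thm:roots} and Corollary~\ref{cor:triangulations}.

\section{Hypermaps with a given passport}
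\label{sec:hypermaps}

\subsection{Definition and notation}

Fix $k\geq 3$. A \emph{passport} of degree $n\geq 1$ is a $k$-tuple $\bmu=(\mu^1,\dots,\mu^k)$ of partitions of $n$. Let $\ell(\bmu)$ be the total number of parts. The \emph{Euler genus} of $\bmu$ is
\begin{equation}\label{eq:genus}
G(\bmu)\coloneqq 2+(k-2)n-\ell(\bmu).
\end{equation}

A \emph{hypermap} of degree $n$ is a set of $2n$ flags together with fixed point free involutions $\iota_1,\dots,\iota_k$ that generate a transitive group. Put $\iota_{k+1}=\iota_1$. The orbits of $\langle\iota_i,\iota_{i+1}\rangle$ have even sizes, and the halves of these sizes form the partition $\mu^i$ of the passport. Take one $k$-gon for each flag and glue the $i$-th sides according to $\iota_i$. The result is a closed connected surface of Euler characteristic $\ell(\bmu)-kn+2n=2-G(\bmu)$. It is the sphere for $G=0$ and the projective plane for $G=1$. For $k=3$ this is the barycentric subdivision of a hypermap in the usual sense.

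A hypermap is \emph{rooted} if one flag is distinguished. Let $\RHM(\bmu)$ be the number of isomorphism classes of rooted hypermaps with passport $\bmu$, orientable or not. If $G(\bmu)=0$, then $\RHM(\bmu)/n$ is the Hurwitz number that counts rational functions with ramification profiles $\mu^1,\dots,\mu^k$ over $k$ fixed points.

The numbers in~\cite{CLPS} correspond to $k=3$ and $\mu^2=(N,\dots,N)$. Up to an elementary factor due to the rooting, they are sums of the orientable counts over all $\mu^3$ of a given length.

\subsection{The partition function}

Let $x_1,\dots,x_k$ be alphabets. We write $p_\bmu=\prod_i p_{\mu^i}(x_i)$ and $e_\bmu=\prod_i e_{\mu^i}(x_i)$, and denote by $[p_\bmu]$ and $[e_\bmu]$ the extraction of coefficients in these two bases. For $\alpha>0$ let $J^{(\alpha)}_\lambda$ be the integral form of the Jack function, and let
\begin{equation}
j^{(\alpha)}_\lambda=\prod_{\square\in\lambda}\big(\alpha a(\square)+l(\square)+\alpha\big)\big(\alpha a(\square)+l(\square)+1\big),
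\end{equation}
where $a(\square)$ and $l(\square)$ are the arm and the leg of a box. Following Goulden and Jackson~\cite{GJ1}, define
\begin{equation}\label{eq:Phi}
\Phi\coloneqq\sum_\lambda\frac{1}{j^{(\alpha)}_\lambda}\prod_{i=1}^kJ^{(\alpha)}_\lambda(x_i),
\qquad
h_\bmu(\alpha)\coloneqq\alpha n\,[p_\bmu]\log\Phi .
\end{equation}
The next lemma is known~\cite{GJ2,BD}. We recall the proof in order to fix the normalization.

\begin{lemma}\label{lem:zonal}
We have $h_\bmu(2)=\RHM(\bmu)$, and $h_\bmu(1)$ is the number of orientable rooted hypermaps with passport $\bmu$.
\end{lemma}

\begin{proof}
Let $A_\mu$ be the matrix, indexed by the perfect matchings of $2n$ points, whose entry is $1$ if the two matchings form cycles of lengths $2\mu_1,2\mu_2,\dots$, and $0$ otherwise. By~\cite[VII.2]{Mac} these matrices have common eigenspaces labelled by $\lambda\vdash n$. The eigenspace of $\lambda$ has dimension $(2n)!/j^{(2)}_\lambda$, and $A_\mu$ acts on it by $[p_\mu]J^{(2)}_\lambda$. Hence the number of tuples $(\iota_1,\dots,\iota_k)$ with passport $\bmu$, transitive or not, is
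\begin{equation}
\tr(A_{\mu^1}\cdots A_{\mu^k})=(2n)!\,[p_\bmu]\Phi\big|_{\alpha=2}.
\end{equation}
The logarithm selects the transitive tuples, and each rooted hypermap corresponds to $(2n-1)!$ of them.

An orientable rooted hypermap corresponds to $(n-1)!$ transitive tuples in $S_n$ with cycle types $\mu^1,\dots,\mu^k$ and trivial product. The second statement is thus the Frobenius formula.
\end{proof}

\section{The root lattice and the character varieties}
\label{sec:charvar}

\subsection{The root lattice}

Fix positive integers $\ba=(a_1,\dots,a_k)$. A passport is \emph{$\ba$-bounded} if the parts of $\mu^i$ are at most $a_i$ for every $i$. Every passport is $\ba$-bounded for some $\ba$, so this is no restriction.

Let $Q$ be the lattice of integer arrays $\gamma=(\gamma_{ij})$, $1\leq i\leq k$, $1\leq j\leq a_i$, whose $k$ rows have the same sum. This sum is the \emph{rank} $|\gamma|$. Let $Q_+$ be the set of arrays with non-negative entries and positive rank. The lattice carries the even form
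\begin{equation}\label{eq:form}
(\beta,\gamma)\coloneqq\sum_{i,j}\beta_{ij}\gamma_{ij}-(k-2)|\beta||\gamma|.
\end{equation}
It is the root lattice of the star-shaped diagram whose legs have $a_i-1$ nodes. The central simple root $\theta$ has all rows equal to $(1,0,\dots,0)$. We put
\begin{equation}
\Delta(\gamma)\coloneqq(\gamma,\theta)=\sum_{i=1}^k\gamma_{i1}-(k-2)|\gamma|,
\qquad
\sigma\gamma\coloneqq\gamma-\Delta(\gamma)\theta .
\end{equation}
The Weyl group is generated by the reflection $\sigma$ and by the permutations within rows.

We call $\gamma\in Q_+$ \emph{dominant} if its rows are non-increasing. Transposing each row, regarded as a partition, gives a bijection $\gamma\mapsto\gamma'$ from dominant arrays to $\ba$-bounded passports. The first part of a partition is the length of its transpose, so
\begin{equation}\label{eq:key}
G(\gamma')=2-\Delta(\gamma).
\end{equation}

Unless stated otherwise, the alphabets are now finite, $x_i=(x_{i1},\dots,x_{ia_i})$, and $x^\gamma=\prod x_{ij}^{\gamma_{ij}}$. For dominant $\beta$ let $m_\beta$ be the product of the monomial symmetric functions of its rows. Define integers $K_{\beta\gamma}$ by
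\begin{equation}\label{eq:K}
m_\beta=\sum_{\gamma\text{ dominant}}K_{\beta\gamma}\,e_{\gamma'} .
\end{equation}
By~\cite[I.(2.3)]{Mac} we have $K_{\gamma\gamma}=1$, and $K_{\beta\gamma}=0$ unless $\beta\geq\gamma$. Here $\beta\geq\gamma$ means that the ranks agree and each row of $\beta$ dominates the corresponding row of $\gamma$.

\subsection{Character varieties and their Betti numbers}

Let $\gamma\in Q_+$ have rank $n$. Choose $\xi_{ij}\in\C^*$, distinct within each row, such that $\xi^\gamma=1$ and $\xi^\beta\neq1$ whenever both $\beta$ and $\gamma-\beta$ lie in $Q_+$. Such eigenvalues are called generic. Let $\mathcal C_i\subset\GL_n(\C)$ be the semi-simple conjugacy class in which $\xi_{ij}$ has multiplicity $\gamma_{ij}$, and put
\begin{equation}
\cM_\gamma\coloneqq\{(A_1,\dots,A_k)\in\mathcal C_1\times\dots\times\mathcal C_k\mid A_1\cdots A_k=1\}/\GL_n(\C).
\end{equation}
By genericity all these tuples are irreducible, so this orbit space is the affine quotient. Let $b_i(\gamma)$ be its Betti numbers, all of which are zero if it is empty.

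Let $\tilde H_\lambda(x;q,t)$ be the modified Macdonald function. It is obtained from the integral form $J_\lambda(x;q,t^{-1})$ of~\cite[VI.8]{Mac} by substituting $p_j\mapsto p_j/(1-t^{-j})$ and multiplying by $t^{\sum_i(i-1)\lambda_i}$. Following~\cite{HLRV}, define
\begin{equation}\label{eq:Omega}
\Omega\coloneqq\sum_\lambda\frac{\prod_{i=1}^k\tilde H_\lambda(x_i;q,t)}{\prod_{\square\in\lambda}(q^{a(\square)+1}-t^{l(\square)})(q^{a(\square)}-t^{l(\square)+1})}
\end{equation}
and define rational functions $\HH_\gamma(q,t)$ by
\begin{equation}\label{eq:HH}
\log\Omega=\sum_{\gamma\in Q_+}\sum_{d\geq1}\frac{\HH_\gamma(q^d,t^d)}{d\,(q^d-1)(1-t^d)}\,x^{d\gamma}.
\end{equation}
The variables $z,w$ of~\cite{HLRV} are related to ours by $q=z^2$, $t=w^2$. Transposing $\lambda$ shows that $\HH_\gamma(q,t)=\HH_\gamma(t,q)$.

\begin{theorem}[\cite{HLRV,Mellit1,Mellit2}]\label{thm:input}
Let $\gamma\in Q_+$ and $D(\gamma)\coloneqq2-(\gamma,\gamma)$.
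\begin{itemize}
\item[(1)] The variety $\cM_\gamma$ is either empty or smooth of pure dimension $D(\gamma)$.
\item[(2)] The function $\HH_\gamma(q,t)$ is a polynomial.
\item[(3)] For any generic eigenvalues, $\HH_\gamma(1,t)=\sum_i b_i(\gamma)\,t^{(D(\gamma)-i)/2}$.
\end{itemize}
\end{theorem}

Part (1) is in~\cite[Section 2.1]{HLRV}, part (2) is the main theorem of~\cite{Mellit1}, and part (3) is the main theorem of~\cite{Mellit2} combined with Poincar\'e duality. In particular, the Betti numbers do not depend on the generic eigenvalues, and the odd ones vanish. We will use two combinations of them,
\begin{equation}\label{eq:chi}
\chi_0(\gamma)\coloneqq\sum_i b_i(\gamma)=\chi(\cM_\gamma),
\qquad
\chi_1(\gamma)\coloneqq\sum_i\big(i+1-D(\gamma)\big)\,b_i(\gamma).
\end{equation}
Both are equal to $1$ if $\cM_\gamma$ is a point, for instance in rank one. We set $\chi_0=\chi_1=0$ outside $Q_+$.

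\subsection{Middle convolution}

The next statement is a form of Katz's middle convolution~\cite{Katz}, see also~\cite{CBS}. We include a proof, which uses the Killing--Coxeter identity in the manner of~\cite{Boalch}.

\begin{proposition}\label{prop:katz}
Let $\gamma\in Q_+$ and $|\gamma|\geq2$. If $\sigma\gamma\notin Q_+$, then $\cM_\gamma$ is empty. Otherwise $\cM_\gamma$ and $\cM_{\sigma\gamma}$ have the same Betti numbers. In both cases $\chi_s(\gamma)=\chi_s(\sigma\gamma)$ for $s=0,1$.
\end{proposition}

\begin{proof}
We first describe the orbit spaces in a different way. Fix vector spaces $U_1,\dots,U_k$, semi-simple classes $\cD_i\subset\GL(U_i)$ without eigenvalue $1$, a number $\kappa\in\C\setminus\{0,1\}$, and an integer $m\geq0$. Let $R(m,\kappa,\cD)$ be the space of tuples $B_i\in\GL_m(\C)$ with $B_1\cdots B_k=\kappa$, where each $B_i$ is conjugate to the direct sum of an element of $\cD_i$ and an identity matrix.

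Put $U=\bigoplus U_i$ and $L=\prod\GL(U_i)$. Write an endomorphism of $U$ as $C=C_-+C_0+C_+$, the sum of its strictly lower, diagonal, and strictly upper block parts, and put
\begin{equation}
g(C)\coloneqq1+(1-C_+)^{-1}C=(1-C_+)^{-1}(1+C_0+C_-).
\end{equation}
Let $N(m,\kappa,\cD)$ be the space of all $C$ such that $1+C_{ii}\in\cD_i$ for every $i$, and $g(C)$ is diagonalizable with eigenvalues $\kappa$ and $1$ of multiplicities $m$ and $\dim U-m$. We claim that there is a homeomorphism
\begin{equation}\label{eq:RN}
R(m,\kappa,\cD)/\GL_m(\C)\cong N(m,\kappa,\cD)/L .
\end{equation}

Given $v=(v_i)\colon U\to\C^m$ and $w=(w_i)\colon\C^m\to U$, put $B_i=1+v_iw_i$ and $C=wv$, so that $C_{ij}=w_iv_j$. Expanding the product, we get
\begin{equation}\label{eq:coxeter}
B_1\cdots B_k=1+v(1-C_+)^{-1}w .
\end{equation}
Let $Z$ be the space of pairs $(v,w)$ with $1+w_iv_i\in\cD_i$ for all $i$ and $v(1-C_+)^{-1}w=\kappa-1$. On $Z$ the maps $w_iv_i$ are invertible, so $v_iw_i$ is a rank factorization of $B_i-1$, and $1+w_iv_i$ is conjugate to the restriction of $B_i$ to the image of $B_i-1$. By~\eqref{eq:coxeter}, the map $(v,w)\mapsto(B_i)$ makes $Z$ a principal $L$-bundle over $R(m,\kappa,\cD)$.

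Since $\kappa\neq1$, on $Z$ the map $v$ is surjective and $w$ is injective. For such $v$ and $w$ the equation $v(1-C_+)^{-1}w=\kappa-1$ is equivalent to $(g-1)^2=(\kappa-1)(g-1)$, and $g-1$ has rank $m$. Hence $(v,w)\mapsto C$ makes $Z$ a principal $\GL_m(\C)$-bundle over $N(m,\kappa,\cD)$. Both sides of~\eqref{eq:RN} are therefore the quotient of $Z$ by $\GL_m(\C)\times L$.

Now let $n=|\gamma|$. The group $Q/\Z\gamma$ has cyclic torsion, so it embeds in $\C^*$. We can thus choose the $\xi_{ij}$ so that the character $\beta\mapsto\xi^\beta$ of $Q$ has kernel exactly $\Z\gamma$. Such eigenvalues are generic. Put $\kappa=\xi^{-\theta}$ and $\dim U_i=n-\gamma_{i1}$, and let $\cD_i$ have the eigenvalues $\xi_{ij}/\xi_{i1}$ with multiplicities $\gamma_{ij}$, $j\geq2$. Since $n\geq2$, we have $\xi^\beta\neq1$ for every non-zero $\beta$ of rank $0$ or $1$. Hence $\kappa\neq1$, and neither $\cD_i$ nor $\kappa^{-1}\cD_i$ has eigenvalue $1$. The rescaling $B_i=A_i/\xi_{i1}$ identifies $\cM_\gamma$ with $R(n,\kappa,\cD)/\GL_n(\C)$.

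Let $n'=\dim U-n=n-\Delta(\gamma)$. If $n'<0$, then $N(n,\kappa,\cD)$ is empty. Otherwise, keep $C_+$ and divide $1+C_0+C_-$ by $\kappa$. This divides $g$ by $\kappa$ and gives an $L$-equivariant isomorphism
\begin{equation}
N(n,\kappa,\cD)\cong N(n',\kappa^{-1},\kappa^{-1}\cD).
\end{equation}
So $\cM_\gamma$ is homeomorphic to $R(n',\kappa^{-1},\kappa^{-1}\cD)/\GL_{n'}(\C)$. If this space is not empty, then $n'\geq\dim U_i$, that is, $\gamma_{i1}-\Delta(\gamma)\geq0$ for all $i$. Moreover $n'>0$, because $U\neq0$. Thus $\sigma\gamma\in Q_+$.

If $\sigma\gamma\in Q_+$, we multiply the first matrix by $\kappa$ and obtain a character variety with multiplicities $\sigma\gamma$. Its eigenvalues define the character
\begin{equation}
\beta\mapsto\kappa^{|\beta|}\prod_{i}\prod_{j\geq2}\Big(\frac{\xi_{ij}}{\kappa\,\xi_{i1}}\Big)^{\beta_{ij}}=\xi^\beta\kappa^{\Delta(\beta)}=\xi^{\sigma\beta},
\end{equation}
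whose kernel is $\Z\,\sigma\gamma$. So they are generic. Finally, $D(\sigma\gamma)=D(\gamma)$.
\end{proof}

\section{The gap}
\label{sec:gap}

\subsection{Hypermaps of all genera as leading terms}

Fix $\alpha>0$ and put
\begin{equation}
q=e^{\alpha\epsilon},\qquad t=e^{-\epsilon},\qquad \cF\coloneqq\alpha\epsilon^2\log\Omega .
\end{equation}

\begin{theorem}\label{thm:leading}
For every $\ba$-bounded passport $\bmu$ of degree $n$ we have, as $\epsilon\to0$,
\begin{equation}\label{eq:leading}
[e_\bmu]\,\cF=\frac{h_\bmu(\alpha)}{n}\,\epsilon^{G(\bmu)}+O\big(\epsilon^{G(\bmu)+1}\big).
\end{equation}
\end{theorem}

\begin{proof}
Passing from infinite to finite alphabets sets $e_j(x_i)=0$ for $j>a_i$ and does not affect the coefficient of $e_\bmu$. So we can work with infinite alphabets.

Let $\lambda$ and $\nu$ be partitions of $n$, and let $\pi(\nu)$ be the product of the parts of $\nu$. We have $q=(t^{-1})^\alpha$, and by~\cite[VI.(10.23)]{Mac} the function $(1-t^{-1})^{-n}J_\lambda(x;q,t^{-1})$ tends to $J_\lambda^{(\alpha)}$. Its coefficients are meromorphic in $\epsilon$. Since $1-t^{-j}=-j\epsilon+O(\epsilon^2)$, we get
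\begin{equation}
[p_\nu]\tilde H_\lambda=\frac{(-\epsilon)^{n-\ell(\nu)}}{\pi(\nu)}\Big([p_\nu]J^{(\alpha)}_\lambda+O(\epsilon)\Big).
\end{equation}
The denominator in~\eqref{eq:Omega} is $\epsilon^{2n}\big(j^{(\alpha)}_\lambda+O(\epsilon)\big)$. Hence, for every passport $\bnu$ of degree $n$,
\begin{equation}\label{eq:pOmega}
[p_\bnu]\,\Omega=\frac{(-\epsilon)^{(k-2)n-\ell(\bnu)}}{\pi(\bnu)}\Big([p_\bnu]\Phi+O(\epsilon)\Big),
\qquad \pi(\bnu)\coloneqq\prod_i\pi(\nu^i).
\end{equation}
The prefactor is multiplicative under the union of passports, so~\eqref{eq:pOmega} remains true with $\log\Omega$ and $\log\Phi$ in place of $\Omega$ and $\Phi$. By~\eqref{eq:genus} and~\eqref{eq:Phi} this means that
\begin{equation}\label{eq:pF}
[p_\bnu]\,\cF=\frac{(-\epsilon)^{G(\bnu)}}{\pi(\bnu)}\Big(\frac{h_\bnu(\alpha)}{n}+O(\epsilon)\Big).
\end{equation}

By Newton's identities, $p_j$ equals $(-1)^{j-1}je_j$ plus products of at least two elementary functions. Also $kn-\ell(\bnu)\equiv G(\bnu)$ modulo $2$. Therefore $p_\bnu$ equals $(-1)^{G(\bnu)}\pi(\bnu)e_\bnu$ plus a combination of the $e_\bmu$ with $\ell(\bmu)>\ell(\bnu)$. So $[e_\bmu]\cF$ receives contributions only from $\bnu=\bmu$ and from passports with $G(\bnu)>G(\bmu)$, and~\eqref{eq:leading} follows from~\eqref{eq:pF}.
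\end{proof}

\begin{remark}
For $\alpha=1$ the series $\cF$ involves only $\HH_\gamma(q,q^{-1})$, which by~\cite{HLRV} is the $E$-polynomial of $\cM_\gamma$ up to a power of $q$. Thus Theorem~\ref{thm:leading} expresses the orientable hypermap numbers of every genus through these $E$-polynomials.
\end{remark}

\subsection{The two polylogarithmic series}

Let $\Li_r(y)=\sum_{d\geq1}y^d/d^r$ and define
\begin{equation}
F_s\coloneqq\sum_{\gamma\in Q_+}\chi_s(\gamma)\Li_{3-s}(x^\gamma),\qquad s=0,1 .
\end{equation}

\begin{theorem}\label{thm:gap}
Let $s\in\{0,1\}$ and let $\bmu$ be an $\ba$-bounded passport of degree $n$. Then
\begin{equation}
[e_\bmu]\,F_s=
\begin{cases}
0, & G(\bmu)>s,\\[2pt]
(-2)^s\,\RHM(\bmu)/n, & G(\bmu)=s.
\end{cases}
\end{equation}
\end{theorem}

\begin{proof}
The polynomial $\HH_\gamma$ is symmetric in $q$ and $t$, so its two partial derivatives at $(1,1)$ agree. By Theorem~\ref{thm:input}(3) both are equal to $\frac12\sum_i(D(\gamma)-i)b_i(\gamma)=\frac12\big(\chi_0(\gamma)-\chi_1(\gamma)\big)$. Therefore
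\begin{align}
\HH_\gamma(q^d,t^d)&=\chi_0(\gamma)+\frac{(\alpha-1)d\epsilon}{2}\big(\chi_0(\gamma)-\chi_1(\gamma)\big)+O(\epsilon^2),\\
\frac{\alpha\epsilon^2}{d\,(q^d-1)(1-t^d)}&=\frac1{d^3}\Big(1-\frac{(\alpha-1)d\epsilon}{2}+O(\epsilon^2)\Big).
\end{align}
Substituting these expansions in~\eqref{eq:HH}, we find
\begin{equation}
\cF=F_0-\frac{(\alpha-1)\epsilon}{2}\,F_1+O(\epsilon^2).
\end{equation}
Now take $\alpha=2$, compare with~\eqref{eq:leading}, and use Lemma~\ref{lem:zonal}.
\end{proof}

\begin{remark}
By a result of Rossi~\cite{Rossi}, the planar Hurwitz numbers with $\ba$-bounded passports are the coefficients of the part of positive degree in the Dubrovin--Frobenius potential of the orbifold line $\mathbb P^1_{a_1,\dots,a_k}$. Theorem~\ref{thm:gap} identifies this part, for every $\ba$, with the initial terms of a sum of trilogarithms over the root lattice.
\end{remark}

\section{The linear recursion}
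\label{sec:recursion}

\subsection{Statement and proof}

For $\beta\in Q_+$ put
\begin{equation}
\hat\chi_s(\beta)\coloneqq\sum_{d\mid\beta}d^{s-3}\chi_s(\beta/d),
\end{equation}
where $d$ runs over the positive common divisors of the entries of $\beta$.

\begin{theorem}\label{thm:main}
Let $s\in\{0,1\}$. There is a unique function $\chi_s\colon Q\to\Q$ with the following properties. It vanishes outside $Q_+$, it is invariant under permutations within rows, it equals $1$ on the arrays of rank one in $Q_+$, and for every dominant $\gamma$ of rank at least two
\begin{align}
\chi_s(\gamma)&=\chi_s(\sigma\gamma) &&\text{if }\Delta(\gamma)>0,\label{eq:R1}\\
\sum_{\beta\geq\gamma}K_{\beta\gamma}\,\hat\chi_s(\beta)&=0 &&\text{if }\Delta(\gamma)\leq0.\label{eq:R2}
\end{align}
This function is given by~\eqref{eq:chi}. In particular, $\chi_0(\gamma)$ is the Euler characteristic of $\cM_\gamma$.

The number of rooted hypermaps on the sphere \textup{(}for $s=0$\textup{)} or on the projective plane \textup{(}for $s=1$\textup{)} with passport $\gamma'$, where $\Delta(\gamma)=2-s$, is
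\begin{equation}\label{eq:R3}
\RHM(\gamma')=\frac{|\gamma|}{(-2)^s}\sum_{\beta\geq\gamma}K_{\beta\gamma}\,\hat\chi_s(\beta).
\end{equation}
All sums run over dominant $\beta$.
\end{theorem}

\begin{proof}
The function~\eqref{eq:chi} is invariant under permutations within rows, since they only rename the eigenvalues. It equals $1$ in rank one, and it satisfies~\eqref{eq:R1} by Proposition~\ref{prop:katz}. We have $F_s=\sum_\beta\hat\chi_s(\beta)m_\beta$, so by~\eqref{eq:K}
\begin{equation}
[e_{\gamma'}]\,F_s=\sum_{\beta\geq\gamma}K_{\beta\gamma}\,\hat\chi_s(\beta).
\end{equation}
If $\Delta(\gamma)\leq0$, then $G(\gamma')\geq2>s$ by~\eqref{eq:key}, and Theorem~\ref{thm:gap} gives~\eqref{eq:R2}. If $\Delta(\gamma)=2-s$, then $G(\gamma')=s$, and Theorem~\ref{thm:gap} gives~\eqref{eq:R3}.

For uniqueness we use induction on the rank and, within one rank, descending induction on the dominance order. Let $\gamma$ be dominant of rank at least two. If $\Delta(\gamma)>0$, then $\sigma\gamma$ has smaller rank, and~\eqref{eq:R1} determines $\chi_s(\gamma)$. If $\Delta(\gamma)\leq0$, then $\chi_s(\gamma)$ occurs in~\eqref{eq:R2} with coefficient $K_{\gamma\gamma}=1$. All other terms involve arrays $\beta>\gamma$ or arrays of smaller rank.
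\end{proof}

\begin{corollary}
For fixed $\ba$, the Euler characteristics of all $\cM_\gamma$ of rank at most $n$ can be computed in time polynomial in $n$. The same holds for the numbers of rooted hypermaps on the sphere and on the projective plane with $\ba$-bounded passports of degree at most $n$.
\end{corollary}

\begin{proof}
There are polynomially many arrays of rank at most $n$ in $Q_+$. In each rank, $K$ is the inverse of a unitriangular matrix whose entries are integers between $0$ and $(a_1\cdots a_k)^n$. Hence~\eqref{eq:R1} and~\eqref{eq:R2} form a unitriangular linear system of polynomial size whose rational coefficients have polynomial bit length.
\end{proof}

\begin{remark}\label{rem:higher}
At order $\epsilon^2$, Theorem~\ref{thm:leading} gives a gap only for $\Delta(\gamma)<0$. On the wall $\Delta(\gamma)=0$ it gives the numbers of hypermaps on the torus and on the Klein bottle. These numbers therefore enter as an input, and the argument does not determine them. Neither does it address the positivity of $h_\bmu(\alpha)$ as a polynomial in $\alpha-1$, conjectured in~\cite{GJ1}.
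\end{remark}

\subsection{The first steps of the recursion}

In rank two the rows are $(2)$ or $(1,1)$, and a row $(2)$ only contributes a scalar matrix. Let $c_j$ be the Euler characteristic when $j$ rows are equal to $(1,1)$. Then~\eqref{eq:R1} gives $c_0=c_1=c_2=0$ and $c_3=1$. Since $m_{11}=e_2$ and $m_2=e_1^2-2e_2$, Equation~\eqref{eq:R2} reads
\begin{equation}
\frac{(-2)^k}{8}+\sum_{j=3}^k\binom kj(-2)^{k-j}c_j=0,\qquad k\geq4 .
\end{equation}
The $k$-th difference of a quadratic polynomial vanishes, so the solution is $c_k=(k-1)(k-2)2^{k-4}$. This is the known value~\cite{BY}.

Now let $k=3$. The first array with $\Delta\leq0$ is $\gamma=(111,111,111)$. In rank three, \eqref{eq:R1} gives $\chi_s=1$ for the three arrays of the form $(21,111,111)$, and $\chi_s=0$ for all other $\beta>\gamma$. We have $[e_3]m_{21}=-3$ and $[e_3]m_3=3$, so~\eqref{eq:R2} becomes $\chi_s(\gamma)-9+27\cdot3^{s-3}=0$. Continuing to rank four, we find
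\begin{equation*}
\begin{array}{c|cccc}
\gamma & (111,111,111) & (22,1111,1111) & (211,1111,1111) & (1111,1111,1111)\\ \hline
\chi_0 & 8 & 9 & 47 & 226\\
\chi_1 & 6 & 7 & 25 & 72
\end{array}
\end{equation*}

As an instance of~\eqref{eq:R3}, consider the planar passport $(311,41,41)$. It is the transpose of $\gamma=(311,2111,2111)$, and $\chi_0(\gamma)=8$ by~\eqref{eq:R1}. The other contributions come from $(32,2111,2111)$, from the two arrays of the form $(311,221,2111)$, and from $(5,5,5)$. We get
\begin{equation}
\frac15\RHM(311,41,41)=8-2+2\cdot(-3)+\frac{5\cdot(-5)^2}{5^3}=1,
\end{equation}
in agreement with the Frobenius formula for $S_5$.

\section{Hypermaps of non-negative curvature}
\label{sec:curvature}

\subsection{The sum over real roots}

Throughout this section we assume that
\begin{equation}
\varkappa\coloneqq2-\sum_{i=1}^k\Big(1-\frac1{a_i}\Big)\geq0,
\end{equation}
so that the diagram is of finite or affine type. An $\ba$-bounded passport has $\ell(\mu^i)\geq n/a_i$, hence $G(\bmu)\leq2-\varkappa n$. It therefore belongs to the sphere or to the projective plane, unless $\varkappa=0$ and all parts of every $\mu^i$ are equal to $a_i$. The form~\eqref{eq:form} is positive semi-definite, since
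\begin{equation}\label{eq:norm}
(\gamma,\gamma)=\varkappa|\gamma|^2+\sum_{i,j}\Big(\gamma_{ij}-\frac{|\gamma|}{a_i}\Big)^2 .
\end{equation}

\begin{lemma}\label{lem:real}
Let $\gamma\in Q_+$. Then $\chi_s(\gamma)=1$ if $(\gamma,\gamma)=2$, and $\chi_s(\gamma)=0$ if $(\gamma,\gamma)>2$.
\end{lemma}

\begin{proof}
The second statement follows from Theorem~\ref{thm:input}(1). For the first one we use induction on $n=|\gamma|$, and we can assume that $\gamma$ is dominant and $n\geq2$. From $\sum_j\gamma_{ij}^2\leq n\gamma_{i1}$ we get $2\leq n\Delta(\gamma)$, and the Cauchy--Schwarz inequality gives $\Delta(\gamma)\leq2$.

If $\Delta(\gamma)=1$, then clearly $\sigma\gamma\in Q_+$. If $\Delta(\gamma)=2$, then $\gamma-\theta$ is isotropic. By~\eqref{eq:norm} we then have $\varkappa=0$, and the entries of $\gamma-\theta$ are the positive integers $(n-1)/a_i$. Hence $\gamma_{i1}\geq2$ for all $i$ and $n\geq3$, so again $\sigma\gamma\in Q_+$. In both cases we conclude by~\eqref{eq:R1}.
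\end{proof}

For $m\geq1$ let $r_i\in\{0,\dots,a_i-1\}$ be the remainder of $m$ modulo $a_i$. Put
\begin{equation}
\nu(m)\coloneqq\varkappa m^2+\sum_{i=1}^k\frac{r_i(a_i-r_i)}{a_i},
\end{equation}
and define
\begin{equation}\label{eq:Theta}
\Theta_m(x)\coloneqq\prod_{i=1}^k e_{a_i}(x_i)^{\lfloor m/a_i\rfloor}\cdot
\begin{cases}
\prod_i e_{r_i}(x_i), & \nu(m)=2,\\[2pt]
\sum_i\sum_{j\neq l}x_{ij}/x_{il}, & \nu(m)=0,\\[2pt]
0, & \text{otherwise}.
\end{cases}
\end{equation}
We write $x^d$ for the alphabets formed by the $d$-th powers of the variables.

\begin{theorem}\label{thm:roots}
Let $\varkappa\geq0$ and let $\bmu$ be an $\ba$-bounded passport of degree $n$ and Euler genus $s\in\{0,1\}$. Then
\begin{equation}\label{eq:closed}
\RHM(\bmu)=\frac{n}{(-2)^s}\sum_{dm=n}d^{s-3}\,[e_\bmu]\,\Theta_m(x^d).
\end{equation}
\end{theorem}

\begin{proof}
If $\gamma\in Q_+$ is isotropic, then by~\eqref{eq:norm} the monomial $x^{d\gamma}$ is a product of powers of the $e_{a_i}(x_i)$, and the corresponding passport has Euler genus $2$. So these arrays do not contribute to $[e_\bmu]F_s$. By Theorem~\ref{thm:gap} and Lemma~\ref{lem:real}, it remains to show that $\Theta_m$ is the sum of $x^\gamma$ over all $\gamma\in Q_+$ with $|\gamma|=m$ and $(\gamma,\gamma)=2$.

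Call an array balanced if within each row its entries differ by at most $1$. Among the arrays of rank $m$, the minimum of~\eqref{eq:norm} is attained exactly at the balanced ones, and it equals $\nu(m)$. In particular, $\nu(m)$ is a non-negative even integer. If $\nu(m)>2$, no array has norm $2$. If $\nu(m)=2$, we get exactly the balanced arrays, which gives the first line of~\eqref{eq:Theta}. If $\nu(m)=0$, the balanced array has positive constant rows. The arrays of norm $2$ are obtained from it by adding $1$ to one entry and subtracting $1$ from another entry of the same row. This gives the second line.
\end{proof}

\subsection{Explicit form for triangulations}

A triangulation is a map all of whose faces have degree $3$. Loops and multiple edges are allowed. It is a hypermap with $k=3$, $\mu^1=(2,\dots,2)$, and $\mu^2=(3,\dots,3)$, whose degree $n$ is twice the number of edges. Its curvature is non-negative if all vertex degrees are at most $6$.

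Let $z_1,\dots,z_6$ be the roots of
\begin{equation}
z^6=u_1z^5+u_2z^4+u_3z^3+u_4z^2+u_5z+1 .
\end{equation}
For $d\geq1$ define polynomials in $u_1,\dots,u_5$ by
\begin{equation}
T_{0,d}\coloneqq\Big(\sum_jz_j^d\Big)\Big(\sum_jz_j^{-d}\Big),
\qquad
T_{r,d}\coloneqq\frac{6}{\gcd(r,6)}\,\varepsilon_{r,d}\;e_r(z_1^d,\dots,z_6^d),\quad 1\leq r\leq5,
\end{equation}
where $\varepsilon_{2,d}=(-1)^d$ and $\varepsilon_{r,d}=1$ for $r\neq2$.

\begin{corollary}\label{cor:triangulations}
Let $s\in\{0,1\}$ and let $v_1,\dots,v_6\geq0$ be integers with $\sum_j(6-j)v_j=12-6s$. Put $n=\sum_jjv_j$. The number of rooted triangulations of the sphere \textup{(}for $s=0$\textup{)} or of the projective plane \textup{(}for $s=1$\textup{)} with exactly $v_j$ vertices of degree $j$, $1\leq j\leq 6$, and no other vertices is
\begin{equation}\label{eq:tri}
\frac{n}{2^s}\sum_{dm=n}d^{s-3}\,\big[u_1^{v_1}\cdots u_5^{v_5}\big]\,T_{m\bmod6,\,d}\,.
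\end{equation}
\end{corollary}

\begin{proof}
We apply Theorem~\ref{thm:roots} with $\ba=(2,3,6)$. Here $\varkappa=0$, and $\nu(m)$ equals $0$ if $6\mid m$ and $2$ otherwise. Note that $6\mid n$.

Specialize $x_1=(1,-1)$, $x_2=(1,\omega,\omega^2)$ with $\omega$ a primitive cube root of unity, and $x_3=(z_1,\dots,z_6)$. Then $(-1)^{j-1}e_j(x_i)$ equals $1$ for $j=a_i$, equals $u_j$ for $i=3$ and $j\leq5$, and vanishes otherwise. So $e_\bmu$ becomes $(-1)^su_1^{v_1}\cdots u_5^{v_5}$. Every other $\ba$-bounded passport of degree $n$ gives either zero or a different monomial.

Write $m=6j+r$ with $0\leq r\leq 5$, and suppose first that $r\neq0$. In $\Theta_m(x^d)$ the first alphabet contributes $(-1)^{dm/2}$ if $m$ is even. If $m$ is odd, then $d$ is even and it contributes $2$. The second alphabet contributes $1$ if $3\mid m$. Otherwise $3\mid d$ and it contributes $3$. The third alphabet contributes $(-1)^{dj}e_r(z_1^d,\dots,z_6^d)$. For even $m$ the total sign is $(-1)^{dr/2}$, and for odd $m$ it is $1$. The product is thus $T_{r,d}$.

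For $r=0$ the first factor in~\eqref{eq:Theta} becomes $(-1)^{3dj+dj}=1$, and the second one is $T_{0,d}$ plus a constant. The constant does not contribute, since $v_1,\dots,v_5$ are not all zero.
\end{proof}

\subsection{Fullerenes}

The triangulations of the sphere with vertex degrees $5$ and $6$ are dual to fullerenes. Those of the projective plane are dual to antipodal quotients of fullerenes. In this case only $u=u_5$ is needed, and the equation is $z^6=uz+1$. By Lagrange inversion, for every integer $d$,
\begin{equation}\label{eq:lagrange}
\sum_{j=1}^6z_j^d=\sum_{\substack{i\geq0\\ 6\,\mid\, d+i}}\frac di\binom{(d+i)/6-1}{i-1}u^i,
\end{equation}
where the term with $i=0$ is read as $6$. Together with Newton's identities, this turns~\eqref{eq:tri} into a divisor sum of products of binomial coefficients. One extracts the coefficient of $u^{12}$ for the sphere and of $u^6$ for the projective plane.

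We check the two smallest cases. As $u\to\infty$, five roots behave as the fifth roots of $u$, and the sixth one behaves as $-1/u$. Hence for $v_6=0$ only the terms with $m\leq6$ contribute, each through its leading coefficient. For the sphere we have $n=60$, and~\eqref{eq:tri} gives
\begin{equation}
60\Big(\frac{30}{60^3}+\frac{30}{30^3}+\frac{20}{20^3}+\frac{15}{15^3}+\frac{6}{12^3}+\frac{5}{10^3}\Big)=1 .
\end{equation}
For the projective plane we have $n=30$, and it gives
\begin{equation}
15\Big(\frac{30}{30^2}-\frac{30}{15^2}+\frac{20}{10^2}+\frac{6}{6^2}-\frac{5}{5^2}\Big)=1 .
\end{equation}
These are the icosahedron and its antipodal quotient, each of which has a single rooting up to isomorphism.

\begin{thebibliography}{CDDP15}

\bibitem[BD22]{BD}
H.~Ben Dali, \emph{Generating series of non-oriented constellations and marginal sums in the Matching-Jack conjecture}, Algebr. Comb. \textbf{5} (2022).

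\bibitem[BD24]{BD2}
H.~Ben Dali, \emph{Differential equations for the series of hypermaps with control on their full degree profile}, preprint, 2024.

\bibitem[BDD24]{BDD}
H.~Ben Dali and M.~D'Adderio, \emph{Macdonald characters from a new formula for Macdonald polynomials}, preprint, 2024.

\bibitem[Boa05]{Boalch}
P.~Boalch, \emph{From Klein to Painlev\'e via Fourier, Laplace and Jimbo}, Proc. London Math. Soc. \textbf{90} (2005).

\bibitem[BY96]{BY}
H.~U. Boden and K.~Yokogawa, \emph{Moduli spaces of parabolic Higgs bundles and parabolic $K(D)$ pairs over smooth curves.~I}, Internat. J. Math. \textbf{7} (1996).

\bibitem[BP08]{BP}
J.~Bryan and R.~Pandharipande, \emph{The local Gromov--Witten theory of curves}, J. Amer. Math. Soc. \textbf{21} (2008).

\bibitem[CLPS22]{CLPS}
G.~Carlet, J.~van de Leur, H.~Posthuma, and S.~Shadrin, \emph{Enumeration of hypermaps and Hirota equations for extended rationally constrained KP}, arXiv:2211.12259.

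\bibitem[CLS26]{CLS}
G.~Carlet, J.~van de Leur, and S.~Shadrin, \emph{Hirota equations and reduced multi-component KP integrability of total descendant potential}, arXiv:2612.47417.

\bibitem[CDDP15]{CDDP}
W.-Y. Chuang, D.-E. Diaconescu, R.~Donagi, and T.~Pantev, \emph{Parabolic refined invariants and Macdonald polynomials}, Comm. Math. Phys. \textbf{335} (2015).

\bibitem[CBS06]{CBS}
W.~Crawley-Boevey and P.~Shaw, \emph{Multiplicative preprojective algebras, middle convolution and the Deligne--Simpson problem}, Adv. Math. \textbf{201} (2006).

\bibitem[DFI93]{DFI}
P.~Di Francesco and C.~Itzykson, \emph{A generating function for fatgraphs}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{59} (1993).

\bibitem[EGS23]{EGS}
P.~Engel, J.~Goedgebeur, and P.~Smillie, \emph{Exact enumeration of fullerenes}, preprint, 2023.

\bibitem[ES18]{ES}
P.~Engel and P.~Smillie, \emph{The number of convex tilings of the sphere by triangles, squares, or hexagons}, Geom. Topol. \textbf{22} (2018).

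\bibitem[GJ96a]{GJ1}
I.~P. Goulden and D.~M. Jackson, \emph{Connection coefficients, matchings, maps and combinatorial conjectures for Jack symmetric functions}, Trans. Amer. Math. Soc. \textbf{348} (1996).

\bibitem[GJ96b]{GJ2}
I.~P. Goulden and D.~M. Jackson, \emph{Maps in locally orientable surfaces, the double coset algebra, and zonal polynomials}, Canad. J. Math. \textbf{48} (1996).

\bibitem[HLRV11]{HLRV}
T.~Hausel, E.~Letellier, and F.~Rodriguez-Villegas, \emph{Arithmetic harmonic analysis on character and quiver varieties}, Duke Math. J. \textbf{160} (2011).

\bibitem[IST15]{IST}
Y.~Ishibashi, Y.~Shiraishi, and A.~Takahashi, \emph{A uniqueness theorem for Frobenius manifolds and Gromov--Witten theory for orbifold projective lines}, J. Reine Angew. Math. \textbf{702} (2015).

\bibitem[Kat96]{Katz}
N.~M. Katz, \emph{Rigid local systems}, Annals of Mathematics Studies, vol.~139, Princeton University Press, 1996.

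\bibitem[KSW96]{KSW}
V.~A. Kazakov, M.~Staudacher, and T.~Wynter, \emph{Character expansion methods for matrix models of dually weighted graphs}, Comm. Math. Phys. \textbf{177} (1996).

\bibitem[Mac95]{Mac}
I.~G. Macdonald, \emph{Symmetric functions and Hall polynomials}, second ed., Oxford University Press, 1995.

\bibitem[Mel18]{Mellit1}
A.~Mellit, \emph{Integrality of Hausel--Letellier--Villegas kernels}, Duke Math. J. \textbf{167} (2018).

\bibitem[Mel20]{Mellit2}
A.~Mellit, \emph{Poincar\'e polynomials of character varieties, Macdonald polynomials and affine Springer fibers}, Ann. of Math. \textbf{192} (2020).

\bibitem[Moz26]{Mozgovoy}
S.~Mozgovoy, \emph{Refined $b$-conjecture, Hurwitz theory and Hilbert schemes}, arXiv:2612.06115.

\bibitem[Ros10]{Rossi}
P.~Rossi, \emph{Gromov--Witten theory of orbicurves, the space of tri-polynomials and symplectic field theory of Seifert fibrations}, Math. Ann. \textbf{348} (2010).

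\bibitem[Thu98]{Thurston}
W.~P. Thurston, \emph{Shapes of polyhedra and triangulations of the sphere}, Geom. Topol. Monogr. \textbf{1} (1998).

\end{thebibliography}

\end{document}
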